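\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\title[Dirichlet stereohedra have at most 68 facets]
{On the Number of Facets of\\ Three-Dimensional Dirichlet Stereohedra:\\ Quarter Cubic Groups and the Bound 68}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\nor}{\operatorname{\mathcal N}}

\begin{document}

\begin{abstract}
Sabariego and Santos proved that a three-dimensional Dirichlet stereohedron has at most 92 facets, their worst case being a ``quarter'' cubic group. We lower the bound to 68, for the quarter groups and for all three-dimensional crystallographic groups.

The main tool is the Bruhat order of an affine reflection group that contains $P2_13$ with index eight. It brings the four largest bounds for quarter groups, 92, 86, 76 and 69, down to 54, 38, 66 and 28.
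\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a crystallographic group in $\R^3$ and let $p$ be a point. The Voronoi region $\Vor_{Gp}(p)$ of $p$ in its orbit is called a \emph{Dirichlet stereohedron} for $G$. It is a convex polytope whose images under $G$ tile space. How many facets it can have is a question that grew out of Hilbert's 18th problem; see the survey~\cite{GS}. The following is known.

\begin{itemize}
\item Delone~\cite{Delone} proved the bound $8a+6$, where the number of \emph{aspects} $a\le 48$ is the index of the translation subgroup of $G$.

\item Engel~\cite{Engel} found examples with 38 facets for the group $I4_132$. Schmitt's extensive computer search~\cite{Schmitt} supports the belief that 38 is the maximum. Since it samples finitely many orbits, it does not give an upper bound.

\item Bochi\c{s} and Santos proved the bounds 18 for groups with reflections~\cite{BS1} and 80 for non-cubic groups~\cite{BS2}.

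\item Cubic groups are divided in~\cite{CDHT} into 27 ``full'' and 8 ``quarter'' groups. Sabariego and Santos proved the bounds 25 for the former~\cite{SS3} and, with a computer, 92 for the latter~\cite{SS4}.
\end{itemize}

To our knowledge, 92 is still the best published bound, both for quarter groups and in general. Our main result is the following.

\begin{theorem}\label{thm:quarter}
A Dirichlet stereohedron for a quarter cubic group has at most $68$ facets. More precisely, the bounds in the last column of Table~\ref{table:main} hold.
\end{theorem}

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
\text{Group}&\text{Name in \cite{SS4}}&\text{Aspects}&\text{Bound in \cite{SS4}}&\text{Bound now}\\
\hline
Ia\overline3d&I\frac{4_1}{g}\overline3\frac2d&48&68&68\\
I4_132&&24&55&55\\
I\overline43d&&24&76&\mathbf{66}\\
Ia\overline3&I\frac2g\overline3&24&57&57\\
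P4_132&&24&92&\mathbf{54}\\
I2_13&I2'3&12&46&46\\
Pa\overline3&P\frac{2_1}{a}\overline3&24&86&\mathbf{38}\\
P2_13&&12&69&\mathbf{28}\\
\hline
\end{array}
\]
\caption{Bounds for the quarter groups. Those in boldface are new}
\label{table:main}
\end{table}

Eight non-cubic groups have a bound above 68 in~\cite{BS2}. In Section~\ref{sec:noncubic} we treat them just far enough to obtain a general statement.

\begin{theorem}\label{thm:main}
Every three-dimensional Dirichlet stereohedron has at most $68$ facets.
\end{theorem}

The four entries of Table~\ref{table:main} that are not in boldface are quoted from~\cite{SS4}, and the bound 46 is also used in our treatment of $I\overline43d$. The new arguments need no computer. We do not reach the expected optimum of 38 in general. We do prove that $Pa\overline3$ and $P2_13$ cannot exceed it, so they can be removed from the list of 29 undecided groups in~\cite{SS4}.

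\section{Preliminaries and outline}

\subsection{Generic orbits}

A cubic orbit with non-trivial stabilizer gives at most 23 facets (Koch~\cite{Koch}; see \cite[Section 2.3]{SS4}). Any other orbit is an orbit with trivial stabilizer of some crystallographic group~\cite[Appendix]{SS3}. When the stabilizer is trivial, a small perturbation of $p$ does not decrease the number of facets~\cite[Lemma 3.1]{SS3}. So we assume throughout that $p$ is generic and, by~\cite{BS1}, that $G$ has no reflections.

We call the points of $Gp$ \emph{sites}. A site $q\ne p$ is a \emph{neighbor} of $p$ if their regions share a facet. A point $x$ in the relative interior of this facet is a \emph{witness}: it is equidistant from $p$ and $q$, and strictly farther from every other site. By our assumptions, no bisector of two sites is among the countably many planes that we use as walls below. We always choose witnesses off those walls.

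\subsection{Distances and the Bruhat order}

Let $W$ be an affine reflection group, generated by the reflections in the facets of an alcove $A$. Recall that $w'<w$ in the \emph{Bruhat order} if $w'$ is given by a proper subword, not necessarily consecutive, of a reduced word for $w$; see~\cite[Chapter 2]{BB}. We write $e$ for the identity. The next lemma is a classical form of the rearrangement inequality.

\begin{lemma}\label{lemma:bruhat}
If $y,z$ are interior points of $A$ and $w'<w$, then $|y-w'z|<|y-wz|$.
\end{lemma}

\begin{proof}
The order is generated by the relations $w'<rw'$ in which $r$ is a reflection whose mirror leaves $A$ and $w'A$ on the same side. Reflecting $w'z$ in such a mirror takes it farther from $y$.
\end{proof}

\subsection{The quarter groups and their alcoves}\label{sec:structure}

The quarter groups are the groups between $Q=P2_13$ and its normalizer $\nor(Q)$, and $\nor(Q)/Q$ is dihedral of order eight~\cite{CDHT}. From here until the end of Section~\ref{sec:quarter}, $A$ is the tetrahedron with vertices
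\[
v_0=(2,0,0),\quad v_1=(1,1,-1),\quad v_2=(0,0,0),\quad v_3=(1,1,1).
\]
Let $s_i$, $i\in\Z/4$, be the reflection in the facet opposite to $v_i$. These reflections generate a group $W$ of type $\widetilde A_3$, with relations $s_i^2=(s_is_{i+1})^3=(s_is_{i+2})^2=e$. Its alcoves form the tessellation used in~\cite{SS3} for the full groups. We abbreviate $s_0s_2s_3$ as $023$, and so on.

The triad rotations
\[
\alpha=01:(x,y,z)\mapsto(z,x,y),\qquad
\beta=23:(x,y,z)\mapsto(2+z,2-x,-y)
\]
satisfy $\beta\alpha^{-1}(x,y,z)=(x+2,2-y,-z)$. So they generate $Q$ in its standard form~\cite{ITA}, scaled to have lattice $4\Z^3$. Since $Q$ has covolume $64/12$ and $A$ has volume $2/3$, the index of $Q$ in $W$ is eight.

The group $W$ acts on alcoves on the right, by $(hA)\cdot w=hwA$. Hence it acts on the eight $Q$-orbits of alcoves, which we call \emph{classes}. The \emph{barycentric coordinates} of a point $y\in hA$ are those of $\hat y=h^{-1}y\in A$.

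\begin{lemma}\label{lemma:classes}
The classes can be named $X_i$ $(i\in\Z/2)$, $Y_i$ $(i\in\Z/4)$, $Z_+$ and $Z_-$, so that $A$ has class $X_0$ and
\[
Y_i\cdot s_i=Y_i\cdot s_{i+1}=X_i,\qquad Y_i\cdot s_{i+2}=Z_+,\qquad Y_i\cdot s_{i+3}=Z_-.
\]
\end{lemma}

\begin{proof}
These rules define four involutions of the eight symbols. The orbits of $\langle s_i,s_{i+1}\rangle$ are a pair and a hexagon, and those of $\langle s_i,s_{i+2}\rangle$ are two squares. So we have a transitive action of $W$. The stabilizer of $X_0$ has index eight and contains $\alpha$ and $\beta$, hence it is $Q$.
\end{proof}

The symmetry group $D$ of $A$ permutes the indices. It is dihedral of order eight, generated by $\rho:i\mapsto i+1$ and $\sigma:i\mapsto1-i$. It preserves the rules of Lemma~\ref{lemma:classes} if we set
\[
\rho:(X_i,Y_i,Z_\pm)\mapsto(X_{i+1},Y_{i+1},Z_\pm),\qquad
\sigma:(X_i,Y_i,Z_\pm)\mapsto(X_i,Y_{-i},Z_\mp).
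\]
For $\kappa\in D$, choose $w\in W$ with $X_0\cdot w=\kappa X_0$. The isometry $w\kappa$ sends alcoves of class $u$ to alcoves of class $\kappa u$, so it normalizes $Q$. This identifies $D$ with $\nor(Q)/Q$, and each quarter group $G$ with a subgroup $K\le D$. Up to conjugacy,
\[
I2_13\leftrightarrow\langle\rho^2\rangle,\qquad
I\overline43d\leftrightarrow\langle\rho\rangle,\qquad
P4_132\leftrightarrow\langle\sigma\rangle,\qquad
Pa\overline3\leftrightarrow\langle\rho\sigma\rangle.
\]
This follows from the lattice of subgroups in~\cite[Figure 2]{SS4} and the fact that $\sigma$ preserves orientation.

Suppose that $p$ lies in an alcove $B$ of class $u$. Then $Gp$ is a union of $Q$-orbits $O_\kappa$, $\kappa\in K$. The orbit $O_\kappa$ has one site in each alcove of class $\kappa u$, and the barycentric coordinates of that site are those of $p$ permuted by $\kappa$.

\subsection{Outline of the proof}

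As in~\cite{BS2,SS4}, we first find a region that contains the Voronoi region of $p$, and then ask which sites have overlapping regions. Here both steps are computations with words.

Let $M(u,t)$ be the set of elements that are minimal, in the Bruhat order, among the $w\in W$ with $u\cdot w=t$. Then $M(t,u)=M(u,t)^{-1}$ and $M(\kappa u,\kappa t)=\kappa M(u,t)$, where $\kappa\in D$ acts on letters. Put
\[
N(u,v)=\bigcup_t M(u,t)\,M(t,v).
\]

\begin{lemma}\label{lemma:influence}
Let $q$ be a neighbor of $p$ in an alcove $B'$ of class $v$, with a witness $x$ in an alcove $C$ of class $t$. Then $C=B\cdot w=B'\cdot w'$ with $w\in M(u,t)$ and $w'\in M(v,t)$. In particular, $B'\in B\cdot N(u,v)$.
\end{lemma}

\begin{proof}
The sites of $Qp$ lie in the alcoves $C\cdot g^{-1}$ with $u\cdot g=t$, and their distances to $x$ are $|\hat p-g\hat x|$. Since $p$ is a nearest one, $w$ is minimal by Lemma~\ref{lemma:bruhat}. The same applies to $Qq$.
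\end{proof}

We compute the sets $N(u,v)$, and then show that many of their elements exclude one another.

\subsection{Incompatible sites}

Fix an orbit $O=O_\kappa$, of class $v$. When $u\cdot w=v$, let $q_w$ be the site of $O$ in $B\cdot w$. We call $w$ and $w'$ \emph{incompatible} if $q_w$ and $q_{w'}$ are not both neighbors of $p$. The following sharpens, in our setting, the rotation lemma of~\cite[Section 3]{SS3}.

\begin{lemma}\label{lemma:sector}
Let $\gamma=s_is_{i+1}$, and let $u\cdot w=v$ with $q_w\neq p$.
\begin{enumerate}
\item[(a)] If $v\cdot\gamma=v$ and neither $i$ nor $i+1$ is a right descent of $w$, then $w\gamma$ and $w\gamma^{-1}$ are incompatible.
\item[(b)] If $u\cdot\gamma=u$ and neither $i$ nor $i+1$ is a left descent of $w$, then $\gamma w$ and $\gamma^{-1}w$ are incompatible.
\item[(c)] If $v=u$, $O\ne Qp$, and $g$ is a conjugate of $\gamma$ with $u\cdot g=u$, then $g$ and $g^{-1}$ are incompatible.
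\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=q_w$ in (a) and (b), and $q=q_e$ in (c). In each case the two sites in question are $rq$ and $r^{-1}q$, for a triad rotation $r\in Q$. The three walls through the axis of $r$ cut space into sectors of $60^\circ$, and the hypotheses say that $p$ and $q$ lie in the same sector. Measure angles around the axis so that $p$ is at $0$ and $q$ is at $\theta\in[0,60^\circ)$. One of the two sites, say $q'$, is at $\theta+120^\circ$.

A witness for $q'$ would be strictly closer to $p$ than to $r^{\pm1}p$, and strictly closer to $q'$ than to $r^{\pm1}q'$. Its angles with both $p$ and $q'$ would then be less than $60^\circ$, which is impossible.
\end{proof}

Identities and descents in $W$ are easily checked in window notation~\cite[Section 8.3]{BB}. The identity is $[1,2,3,4]$. Appending the letter $i\in\{1,2,3\}$ to a word swaps entries $i$ and $i+1$ of its window. Appending $0$ turns $[w_1,w_2,w_3,w_4]$ into $[w_4-4,w_2,w_3,w_1+4]$. The letter $i$ is a right descent if and only if $w_i>w_{i+1}$, where $w_0=w_4-4$.

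\section{Detailed discussion of the quarter groups}\label{sec:quarter}

\subsection{The minimal words}

Consider the ten elements
\[
\begin{array}{lllll}
n_0=0231,&n_1=1231,&n_2=1232,&n_3=0232,&n_4=0302,\\
n_5=1302,&n_6=2102,&n_7=2101,&n_8=1301,&n_9=0301,
\end{array}
\]
indexed by $\Z/10$. They satisfy $\rho^2(n_k)=n_{-k}$ and $\sigma(n_k)=n_{5-k}$.

\begin{table}[htb]
\[
\begin{array}{|c|l|l|l|}
\hline
t&M(X_0,t)&M(Y_0,t)&M(Z_+,t)\\
\hline
X_0&e&0,\,1&20,\,21,\,03\\
X_1&n_0,\dots,n_9&213,\,210,\,323,\,320,\,301&31,\,32,\,10\\
Y_0&0,\,1&e&2,\,030,\,031\\
Y_1&023,\,123,\,030,\,130,\,210&23,\,30,\,0210,\,1210&3,\,101,\,102\\
Y_2&2,\,3&02,\,03,\,12,\,13&0,\,212,\,213\\
Y_3&021,\,121,\,301,\,032,\,132&32,\,21,\,1301,\,0301&1,\,323,\,320\\
Z_+&02,\,12,\,30&2,\,030,\,130&e\\
Z_-&03,\,13,\,21&3,\,121,\,021&01,\,12,\,23,\,30\\
\hline
\end{array}
\]
\caption{The minimal words}
\label{table:words}
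\end{table}

\begin{lemma}\label{lemma:words}
Table~\ref{table:words} lists all the minimal words starting at $X_0$, $Y_0$ and $Z_+$.
\end{lemma}

\begin{proof}
A prefix of a minimal reduced word is minimal, since otherwise it could be replaced by a proper subword. So we may build the minimal words one letter at a time.

\emph{Start at $X_0$.} A minimal word to $Y_0$ other than $0$ and $1$ avoids these two letters, but words in $2$ and $3$ do not reach $Y_0$. The same argument applies to $Y_2$. Continuing $0,1,2,3$ gives the listed words to $Z_\pm$, and continuing those gives the listed words to $Y_1$ and $Y_3$. Each of the latter has subwords leading to $Z_+$ and to $Z_-$, so it can only be continued to $X_1$. The words to $Y_1$ give $n_0,\dots,n_9$, and so do the words to $Y_3$, by the symmetry $\rho^2$. Thus each $n_k$ has subwords leading to both $Y_1$ and $Y_3$, and cannot be continued.

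\emph{Start at $Y_0$.} The words of length at most two are as listed, and those to $X_0$ and $X_1$ are known by inversion. A minimal word of length three to $Z_+$ avoids the letter $2$, so it is $030$ or $130$. The symmetry $\sigma$ gives those to $Z_-$. Now continue the nine words of length three. The continuations to $Y_2$ are not reduced. Those to $Y_1$ contain the subword $23$ or $30$, except for $0210=2101$ and $1210=2102$. These two have subwords leading to $X_1$, $Z_+$ and $Z_-$, so they cannot be continued. The case of $Y_3$ follows by $\sigma$.

\emph{Start at $Z_+$.} Only $Z_-$ is not known by inversion. Continuing $2$, $030$ and $031$ with the letter $3$ gives $23$, $30$ and $01$, and $\rho$ does the rest.
\end{proof}

\subsection{Influence regions}

\begin{lemma}\label{lemma:products}
\begin{enumerate}
\item $N(Z_+,Z_+)$ consists of $e$ and the images under $\langle\rho\rangle$ of $0121$, $1210$ and $0132$. It has at most $13$ elements.

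\item $N(Z_+,Z_-)$ consists of the images under $\langle\rho\rangle$ of $01$, $0321$, $2013$, $030121$ and $031021$. It has at most $18$ elements.

\item $N(Y_0,Y_0)$ has at most $21$ elements: $e$, and the following words with their inverses:
\[
01,\ 0321,\ 1231,\ 2303,\ 0231,\ 213012,\ 213023,\ 210323,\ 323103,\ 320103.
\]

\item $N(Y_0,Y_1)$ has at most $16$ elements: the four in $M(Y_0,Y_1)$; the words $01w$, $10w$, $w12$, $w21$ for $w\in\{23,30\}$; and $030102$, $021232$, $031231$, $130132$.

\item $N(Y_0,Y_2)$ has at most $23$ elements: the four in $M(Y_0,Y_2)$; the thirteen words
\[
\begin{gathered}
2301,\ 3210,\ 213230,\ 213201,\ 210130,\ 210230,\ 210321,\\
323101,\ 320130,\ 320321,\ 301230,\ 301201,\ 301321;
\end{gathered}
\]
the words $130213$ and $021302$; and $w23$, $w32$ for $w\in\{210321,301230\}$.

\item $N(X_0,X_1)=\{n_0,\dots,n_9\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
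Parts (1) to (5) are obtained by multiplying out the entries of Table~\ref{table:words}. We record the classes $t$ that produce the listed words; the other classes only repeat them.

In (1), all the words other than $e$ come from $t=Z_-$. In (2), by the symmetry $\rho$ we need only take $t=Z_\pm,X_0,Y_0$. The class $X_0$ gives the first three words and $Y_0$ adds the last two. Note that $2013$ is fixed by $\rho^2$.

In (3), $t=X_1$ gives the last eight words and $t=Y_2$ adds the first two. In (4), $t=X_0$ gives $M(Y_0,Y_1)$, $01w$ and $10w$, and $t=X_1$ adds $w12$ and $w21$. The classes $Z_+$, $Z_-$, $Y_2$ and $Y_3$ add the last four words, in this order. In (5), $t=X_1$ gives the first seventeen elements, $Z_+$ and $Z_-$ add one each, and $Y_1$ and $Y_3$ add two each.

In (6), every product has at most four letters. No shorter word leads from $X_0$ to $X_1$, so every product is minimal.
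\end{proof}

\begin{proposition}\label{prop:Y}
If $p$ has class $Y_0$, then an orbit $O_\kappa$ of class $Y_1$ or $Y_3$ contains at most $12$ neighbors of $p$, and one of class $Y_2$ contains at most $21$.
\end{proposition}

\begin{proof}
In Lemma~\ref{lemma:products}(4), the four pairs $\{01w,10w\}$ and $\{w12,w21\}$ are incompatible, by Lemma~\ref{lemma:sector}(b) and (a). The class $Y_3$ follows by $\sigma$. In part (5), the two pairs $\{w23,w32\}$ are incompatible by Lemma~\ref{lemma:sector}(a), since $210321=[7,0,1,2]$ and $301230=[-5,4,5,6]$.
\end{proof}

\subsection{Two alcoves of class $X_0$}

This is the case with the most candidates. Let $p$ and its neighbor $q$ both have class $X_0$. For $t\ne X_1$, right multiplication by a suitable fixed word carries $M(X_0,t)$ into one of the two sets
\begin{equation}\label{eq:arcs}
\begin{aligned}
M(X_0,Y_1)\,s_1&=\{n_7,n_8,n_9,n_0,n_1\},\\
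M(X_0,Y_3)\,s_3&=\{n_9,n_0,n_1,n_2,n_3\}.
\end{aligned}
\end{equation}
So Lemma~\ref{lemma:influence} lets us give $q$ a \emph{label} $(k,j)$, such that $B'=B\cdot n_kn_j^{-1}$. Unless $n_k$ and $n_j$ lie together in one of the sets~\eqref{eq:arcs}, the witness lies in the alcove $B\cdot n_k=B'\cdot n_j$. This applies in particular to the \emph{special} labels, by which we mean
\[
(0,4),\quad(0,5),\quad(0,6),\quad(5,9),\quad(5,1)
\]
and their reverses.

\begin{lemma}\label{lemma:special}
Let $p_i$ and $q_i$ be the barycentric coordinates of $p$ and of a neighbor $q$ with a special label $(k,j)$.
\begin{enumerate}
\item If $k=0$ then $p_0p_2<p_1p_3$, and if $k=5$ then $p_0p_2>p_1p_3$. The same holds for $j$ and the $q_i$.
\item Among the neighbors in $Qp$, the unordered labels $\{0,4\}$ and $\{0,6\}$ do not both occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i>0$ be the barycentric coordinates of the witness, and put $F(w)=\frac18|\hat p-w\hat x|^2$. Let $\lambda_i$ be the barycentric coordinate functions of $A$. The altitudes of $A$ have length $\sqrt2$, so
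\[
F(ws_i)-F(w)=x_i\,\lambda_i(w^{-1}\hat p).
\]
The reflection $s_i$ adds $\lambda_i$ to $\lambda_{i\pm1}$, changes the sign of $\lambda_i$, and preserves $\lambda_{i+2}$. These rules give
\begin{align*}
F(n_0)-F(n_1)&=p_0(x_0+x_1+x_3)-p_1(x_2+x_3),\\
F(n_0)-F(n_9)&=p_2(x_1+x_2+x_3)-p_3(x_0+x_1),\\
F(n_0)-F(n_7)&=x_3(p_0+p_2+p_3)-x_0(p_1+p_2),\\
F(n_4)-F(n_3)&=x_0p_3-x_3p_2.
\end{align*}

If $k=0$, then $F(n_0)$ is least among the $F(n_i)$. The first two lines give
\[
p_0p_2(x_0+x_1+x_3)(x_1+x_2+x_3)\le p_1p_3(x_0+x_1)(x_2+x_3),
\]
so $p_0p_2<p_1p_3$. The case $k=5$ follows by $\sigma$, and the statement for $j$ by exchanging $p$ and $q$.

Suppose that $q\in Qp$ has unordered label $\{0,4\}$. Then $\hat q=\hat p$, so both $F(n_0)$ and $F(n_4)$ are least. The last two lines give $p_3(p_0+p_2+p_3)\le p_2(p_1+p_2)$, and hence
\[
p_3(p_0+p_3)<p_2(p_1+p_2).
\]
By the symmetry $\rho^2$, the label $\{0,6\}$ gives $p_1(p_1+p_2)<p_0(p_0+p_3)$. The product of these two inequalities is $p_1p_3<p_0p_2$, which contradicts (1).
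\end{proof}

\begin{proposition}\label{prop:X}
Let $p$ have class $X_0$. Then $Qp$ contains at most $28$ neighbors of $p$. If $\kappa$ is $\sigma$ or $\rho^2\sigma$, then $O_\kappa$ contains at most $26$.
\end{proposition}

\begin{proof}
By the symmetry $\sigma$, we may assume $p_0p_2\le p_1p_3$. The sites $q$ of $O_\kappa$ then have $q_0q_2\ge q_1q_3$. By Lemma~\ref{lemma:special}(1), a special label $(k,j)$ satisfies
\begin{equation}\label{eq:dead}
k\ne5\ \text{ and }\ j\ne5\ \text{ in }Qp,\qquad\quad k\ne5\ \text{ and }\ j\ne0\ \text{ in }O_\kappa.
\end{equation}

Write a bar for the inverse. For $k=0,\dots,9$, the elements $n_kn_{k+1}^{-1}$ are
\begin{equation}\label{eq:cycle}
\alpha,\ \beta,\ \bar\alpha,\ \beta,\ \alpha,\ \bar\beta,\ \bar\alpha,\ \beta,\ \bar\alpha,\ \bar\beta.
\end{equation}
(Their product is the relator of the figure-eight knot group, reflecting the known fact that this knot is the singular set of $\R^3/Q$; compare~\cite{HLM}.) If $k$ and $j$ are at cyclic distance $m\le 5$, then $n_kn_j^{-1}$ is a product of $m$ cyclically consecutive terms of~\eqref{eq:cycle}, or the inverse of one.

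Such a product is determined by its first letter, $\alpha$ or $\beta$, and the signs of its exponents. We call the sequence of signs, up to a global change of sign, its \emph{pattern}. Since $\rho^2$ exchanges $\alpha$ and $\beta$, and $\sigma$ inverts both, the four words with a given pattern are equivalent under $D$. Lemma~\ref{lemma:sector}(a) applies to
\[
\begin{gathered}
\alpha=[2,0,3,5],\qquad\alpha\bar\beta=[2,5,0,3],\\
\alpha\beta\bar\alpha=[-4,2,5,7],\qquad\alpha\bar\beta\bar\alpha\beta=[-1,0,9,2],
\end{gathered}
\]
with $\gamma=\beta,\alpha,\beta,\alpha$ respectively, and part (b) applies to their inverses. This gives two rules:
\begin{itemize}
\item[(R)] The two extensions to the right of a word of pattern $+$, ${+}{-}$, ${+}{+}{-}$ or ${+}{-}{-}{+}$ are incompatible.
\item[(L)] The two extensions to the left of the inverse of such a word are incompatible.
\end{itemize}
We now count the neighbors for each $m$.

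\smallskip
\emph{$m=0$.} There is none in $Qp$ and at most one in $O_\kappa$.

\smallskip
\emph{$m=1$.} There are at most four in $Qp$. By Lemma~\ref{lemma:sector}(c) there are at most two in $O_\kappa$.

\smallskip
\emph{$m=2$.} The eight words form four incompatible pairs, by (R).

\smallskip
\emph{$m=3$.} There are twelve words, of patterns ${+}{+}{-}$, ${+}{-}{+}$ and ${+}{-}{-}$. They form the pairs
\[
\{\alpha\bar\beta\alpha,\ \alpha\bar\beta\bar\alpha\},\qquad
\{\alpha\beta\bar\alpha,\ \bar\alpha\beta\bar\alpha\},\qquad
\{\bar\alpha\beta\alpha,\ \bar\alpha\bar\beta\alpha\}
\]
and their images under $\rho^2$. The first two pairs are incompatible by (R) and (L). The third is incompatible in $O_\kappa$, by Lemma~\ref{lemma:sector}(c). This leaves at most eight neighbors in $Qp$ and six in $O_\kappa$.

\smallskip
\emph{$m=4$.} The unordered labels $\{2,6\}$, $\{4,8\}$, $\{7,1\}$ and $\{9,3\}$ give the four words of pattern ${+}{-}{-}{+}$. The other twelve labels form four chains
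\[
\begin{array}{ll}
(0,4)\sim(7,3)\sim(6,0),\qquad&(0,6)\sim(3,7)\sim(4,0),\\
(5,1)\sim(8,2)\sim(9,5),&(5,9)\sim(2,8)\sim(1,5).
\end{array}
\]
In each chain the first $\sim$ is an incompatibility given by (R), and the second is one given by (L). For example, the first chain is $\alpha\beta\bar\alpha\beta$, $\alpha\beta\bar\alpha\bar\beta$, $\bar\alpha\beta\bar\alpha\bar\beta$. In $O_\kappa$, condition~\eqref{eq:dead} removes an end of every chain. In $Qp$, it removes both ends of the last two chains, and Lemma~\ref{lemma:special}(2) removes an end of each of the first two. So each chain contributes at most one neighbor, and there are at most eight in either orbit.

\smallskip
\emph{$m=5$.} Each label can be read along either half of~\eqref{eq:cycle}. Except for $(0,5)$ and $(5,0)$, one of the two readings begins with the pattern ${+}{-}{-}{+}$. By (R), these labels give at most four neighbors. By~\eqref{eq:dead}, the label $(5,0)$ does not occur, and $(0,5)$ can occur only in $O_\kappa$.

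\smallskip
The totals are $0+4+4+8+8+4=28$ in $Qp$, and $1+2+4+6+8+5=26$ in $O_\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quarter}}

We add the bounds for the orbits $O_\kappa$, $\kappa\in K$. They are given by Lemma~\ref{lemma:products} and Propositions~\ref{prop:Y} and~\ref{prop:X}, and are carried to all eight classes by $D$. In $Qp$ the word $e$ gives $p$ itself and is not counted.

The element $\sigma$ fixes each $X_i$ and sends $Y_i$ to $Y_i$ or $Y_{i+2}$. (If $p$ has class $X_1$, conjugation by $\rho$ turns it into the case $\kappa=\rho^2\sigma$ of Proposition~\ref{prop:X}.) The element $\rho\sigma$ exchanges $X_0$ and $X_1$, and sends $Y_i$ to $Y_{i\pm1}$. Both exchange $Z_+$ and $Z_-$. We obtain:
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Group}&p\text{ of class }X_i&p\text{ of class }Y_i&p\text{ of class }Z_\pm&\text{Maximum}\\
\hline
P2_13&28&20&12&28\\
Pa\overline3&28+10&20+12&12+18&38\\
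P4_132&28+26&20+21&12+18&54\\
I\overline43d&46+2\cdot10&20+21+2\cdot12&12+3\cdot13&66\\
\hline
\end{array}
\]
The term 46 bounds the number of neighbors in $Qp\cup O_{\rho^2}$. This set is an orbit of $I2_13$, and a neighbor of $p$ in $Gp$ remains a neighbor in any subset that contains both points. So the bound of~\cite{SS4} for $I2_13$ applies. The other four groups have the bounds of~\cite{SS4} shown in Table~\ref{table:main}. \qed

\section{The remaining non-cubic groups}\label{sec:noncubic}

Groups with reflections and full cubic groups give at most 25 facets~\cite{BS1,SS3}. By~\cite[Table 2]{BS2}, non-cubic groups give at most 64, except perhaps for the eight groups below. Hence Theorem~\ref{thm:main} follows from Theorem~\ref{thm:quarter} and the next statement.

\begin{proposition}\label{prop:noncubic}
A generic orbit gives at most $68$ facets for $I4_1/a$, $I4_122$, $I\overline42d$ and $Fddd$. It gives at most $60$ for $R\overline3c$, $57$ for $P6_222$, $65$ for $I4_1/acd$ and $66$ for $P6_122$.
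\end{proposition}

The descriptions of these groups that we use can be read from~\cite{ITA}. The principal axis is taken vertical.

\subsection{The four groups with eight aspects}

Segments that join neighbors are Delaunay edges, so they do not cross. Let $\Lambda$ be the lattice of $G$. Following Delone~\cite{Delone}, two neighbors $q$ and $q+2t$ outside $p+\Lambda$, with $0\ne t\in\Lambda$, cannot exist: the edges $[p,q+2t]$ and $[p+t,q+t]$ would share their midpoint. So at most $7\cdot8=56$ neighbors are not translates of $p$.

Let $r\in G$ be a half-turn. Suppose that $p+t$ and $p+t'$ are neighbors, with $t,t'\in\Lambda$ independent and perpendicular to the axis of $r$. The coplanar lines $p+\R t$ and $rp+\R t'$ are unions of Delaunay edges. For generic $p$ they meet in the interior of two such edges, which is impossible. So at most two neighboring translates lie in the plane through $p$ perpendicular to the axis.

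In the three tetragonal groups, the facet vectors of $\Lambda$ are among fourteen vectors of the form $(\pm a,0,0)$, $(0,\pm a,0)$, $(0,0,\pm c)$, $\frac12(\pm a,\pm a,\pm c)$. A vertical half-turn leaves at most twelve. In $Fddd$ the facet vectors lie in the coordinate planes, and half-turns in the three coordinate directions leave at most six. The total is at most $56+12=68$.

\subsection{Horizontal planes and the group $R\overline3c$}

For the other four groups we use the following facts from~\cite[Section 1.1 and Lemma 2.2]{BS2}. The \emph{period} is the length of a shortest vertical translation.
\begin{itemize}
\item Apart from two vertical translates, all neighbors differ from $p$ in height by less than the period. At most six lie in the horizontal plane of $p$. These two kinds account for the term 8 in the sums below.
\item Any other horizontal plane contains at most four neighbors for $P6_122$ and $R\overline3c$, and at most seven for $P6_222$ and $I4_1/acd$.
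\item For $R\overline3c$, the triad axes project to the vertices of a tiling by triangles. Color it black and white, with $p$ over a white triangle. A plane of sites has one site over each triangle of one color. A black plane contains at most three neighbors.
\end{itemize}

Let $G=R\overline3c$, with period 1. Within height 1 of $p$ there are ten other white planes, five of them at distance more than $1/2$. There are twelve black planes, at relative heights in $\frac16+\frac13\Z$ and in a generic coset of $\frac13\Z$.

The vertical plane over each line of the tiling is a glide plane, with vertical glide $1/2$. If such a plane separates a witness $x$ from a nearest site, then their heights differ by less than $1/4$. Otherwise the glide or its inverse would bring the site closer to $x$.

Let $q$ be a neighbor in a white plane that is not over the triangle of $p$. By Lemma~\ref{lemma:bruhat}, applied within the planes of $p$ and $q$, the witness is over neither of their triangles. So their heights differ by less than $1/2$, and each of the five far white planes contains at most one neighbor.

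For a neighbor in a black plane, the witness is over at most one of the two triangles. So the heights differ by less than $1/2+1/4$. This excludes the planes at $\pm5/6$ and at least one plane of the generic coset. The total is at most $8+5\cdot4+5+9\cdot3=60$.

\subsection{Levels}

Each of the last three groups projects onto a planar reflection group $\langle a,b,c\rangle$, in which $a$ and $c$ commute. The kernel consists of the vertical translations. Scale heights so that the period is $n$. Then each $w$ in the planar group acts on heights modulo $n$ by a map $\varphi(w)$:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{Group}&\text{Orders of }ab,\ bc&n&\varphi(a)&\varphi(b)&\varphi(c)\\
\hline
P6_222&6,\ 3&6&-1-z&1-z&-1-z\\
I4_1/acd&4,\ 4&8&z+4&1-z&-1-z\\
P6_122&6,\ 3&12&-1-z&1-z&5-z\\
\hline
\end{array}
\]
The \emph{level} of a point is the integer nearest to its height. There is one plane of sites at each level. Take $p$ over the fundamental triangle $\Delta$, at level $j$. The sites then correspond to the pairs $(w,k)$ with $k\equiv\varphi(w)(j)\pmod n$; such a site lies over $w\Delta$ at level $k$.

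\begin{lemma}\label{lemma:level}
Let $x$ lie over the interior of $\Delta$ at level $\eta$, and let $(w,k)$ be a site nearest to $x$. Then $|k-\eta|\le n/2$, and every site $(w',k')$ with $w'<w$ satisfies $k'\ne k$ and $|k'-\eta|\ge|k-\eta|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:bruhat} to the group generated by the reflections of $\R$ in the points of $\frac12+\Z$. It shows that the plane at level $k'$ is nearer to $x$ than the plane at level $k$ whenever $|k'-\eta|<|k-\eta|$. In the plane, the same lemma shows that $(w',k')$ is horizontally nearer to $x$ than $(w,k)$.
\end{proof}

In particular $w$ is \emph{minimal}, in the sense that $\varphi(w')\ne\varphi(w)$ for all $w'<w$. As before, prefixes of minimal words are minimal. Put $d=|k-\eta|$. If $d>0$, then $2d-1$ levels are closer to $\eta$ than $k$ is. So, if $\varphi$ takes $m$ values on the proper subwords of $w$,
\begin{equation}\label{eq:d}
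d\le (n-m)/2.
\end{equation}

Given a neighbor of $p$, use $G$ to move its witness over $\Delta$, and let $(w,k)$ and $(w',k')$ be the images of $p$ and the neighbor. Then the neighbor lies over $w^{-1}w'\Delta$. We call $w^{-1}w'$ its \emph{projection}, and $|k-k'|\le d+d'$ its \emph{gap}. The gap is the number of levels by which it differs from $p$.

\subsection{The groups $P6_222$ and $I4_1/acd$}

In $P6_222$, a minimal word of length $\ell\geq 1$ maps to a reduced word in the dihedral group of order six. So $m=2\ell-1$ in~\eqref{eq:d}, and $d\le3-\ell$; the latter also holds for $\ell=0$. Hence a neighbor of gap 5 has projection $a$, $b$ or $c$, and one of gap 4 has projection $ab$, $ba$, $bc$ or $cb$. Each of these projections carries only one site of that gap. The total is at most $8+6\cdot7+7=57$.

In $I4_1/acd$, the map $\varphi$ is injective on $\langle b,c\rangle$, and $\varphi(a)=\varphi(bcbc)$ is central. So the minimal words are the eight elements of $\langle b,c\rangle$, for which $d\le4-\ell$, together with
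\[
a\ \ (d\le2),\qquad ab,\ ba,\ ac\ \ (d\le1),\qquad abc,\ bac,\ acb,\ cba\ \ (d=0).
\]
The first two bounds hold because the sites over $e$ and $a$ alternate at steps of four levels, and the sites over $ab$, $ba$, $ac$ have the other parity. The last is~\eqref{eq:d} with $m=7$.

There are eight sites of gap $4,\dots,7$ with projection in $\langle b,c\rangle$. The other pairs of minimal words with $4\le|k-k'|\le d+d'$ give the projections $a$ and $bab$ with gap 4, and $ab$, $ba$ and $ac$ with gap 5. These are at most $4+3$ sites. The total is at most $8+6\cdot7+8+7=65$.

\subsection{The group $P6_122$}

Write $\varphi(w)(z)=\theta(w)\pm z$, and subtract $j$ from all levels. The level of a site over $w$ becomes $\theta(w)$ modulo 12 if $w$ has even length, and $\theta(w)+\delta$ if it has odd length, where $\delta=-2j$.

The minimal words are $e$, the nineteen words in Table~\ref{table:levels}, and the five words $abac$, $abcb$, $acba$, $bcba$, $ababab$. The last five have $m=11$, so they have $d=0$ and cannot be continued. The remaining reduced continuations are $babc$, $bacb$, $cbab$, $ababc$, $babac$, $ababac$ and $bababc$. These have the same image under $\varphi$ as their subwords $ab$, $ac$, $ba$, $b$, $aba$, $ba$ and $e$.

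We may assume $0\le\eta\le11$. By Lemma~\ref{lemma:level}, a nearest site over $e$ has level $0$ and $\eta\le6$, or level $12$ and $\eta\ge6$. Any other nearest site has level $k\in\{1,\dots,11\}$. If the closest levels of its proper subwords are $k-g$ and $k+g'$, then
\[
k-\lfloor g/2\rfloor\le\eta\le k+\lfloor g'/2\rfloor.
\]
Table~\ref{table:levels} lists these intervals.

\begin{table}[htb]
\small
\begin{tabular}{|c|c|cccccc|}
\hline
$w$&$\theta$&$\delta=0$&$2$&$4$&$6$&$8$&$10$\\
\hline
$a$&11&6--11&1--6&2--7&3--8&4--9&5--10\\
$b$&1&1--6&2--7&3--8&4--9&5--10&6--11\\
$c$&5&3--8&4--9&5--10&6--11&1--6&2--7\\
$ab$&10&6--10&7--11&8--11&9--11&10--11&10\\
$ba$&2&2--6&2&1--2&1--3&1--4&1--5\\
$ac$&6&6--8&4--6&5--7&6--8&4--6&5--7\\
$bc$&8&7--10&8--10&7--8&8--9&5--8&6--9\\
$cb$&4&3--4&4--5&2--4&2--5&3--6&4--7\\
$aba$&9&6--9&11&1&3--4&4--6&5--8\\
$bab$&3&3--6&4--7&6--8&8--9&11&1\\
$abc$&3&2--4&4--5&7&9&11&1--2\\
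$cba$&3&3&5&7--8&8--10&10--11&1\\
$acb$&7&7--8&8--9&11&1--2&2--3&5\\
$bac$&7&7&9--10&10--11&1&3--4&4--5\\
$bcb$&9&9--10&10--11&1--2&2--3&5--6&6--7\\
$abab$&8&6--8&7--9&8--9&8&8&8\\
$baba$&4&4--6&4&4&4&3--4&3--5\\
$ababa$&7&6--7&9&11&1&3&5--6\\
$babab$&5&5--6&6--7&9&11&1&3\\
\hline
\end{tabular}
\medskip
\caption{Possible levels of a witness in $P6_122$}
\label{table:levels}
\end{table}

Consider two minimal words, not both in $\langle a,b\rangle$, whose intervals meet and whose levels differ by at least six. The table leaves only the pairs
\[
\{e,c\},\ \{e,ac\},\ \{a,c\},\ \{e,bc\},\ \{e,cb\},\ \{b,c\},\ \{e,bcb\},\ \{c,bc\},\ \{b,cb\},
\]
the last six only for $\delta\in\{8,10\}$. Their projections are $c$, $bc$, $cb$, $bcb$ and $ac$. The first four carry one site of gap $6,\dots,11$ each, and $ac$ carries two.

Since $\varphi$ is injective on $\langle a,b\rangle$, projections in this subgroup carry twelve sites of gap $6,\dots,11$. The ten planes of gap $1,\dots,5$ contain at most four neighbors each. The total is at most $8+10\cdot4+12+6=66$. This completes the proofs of Proposition~\ref{prop:noncubic} and Theorem~\ref{thm:main}. \qed

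\end{document}
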